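# Commutative post-Lie structures: sharp nilpotency bounds, a completeness criterion, and the free-nilpotent conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burde, Moens and Dekimpe proved that every commutative post-Lie structure on a finite-dimensional nilpotent stem Lie algebra has nilpotent multiplication operators. We derive this from an operator identity valid on every stem Lie algebra, and we find the optimal nilpotency index, which depends only on the nilpotency class. We determine all finite-dimensional Lie algebras for which their conclusion holds. We also prove their conjecture on free-nilpotent Lie algebras and settle their problem on property F.

## 1. Introduction

Throughout, $K$ is a field of characteristic $\ne2$. Lie algebras may be infinite-dimensional unless we say otherwise. A *CPA-structure* on a Lie algebra $\mathfrak g$ is a commutative bilinear product $xy$ such that
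$$[x,y]z=x(yz)-y(xz),\tag{1}$$
$$z[x,y]=[zx,y]+[x,zy].\tag{2}$$
Write $L_xy=xy$ and $A_xy=[x,y]$. Let $Z$ be the center of $\mathfrak g$ and $\gamma_1=\mathfrak g,\ \gamma_2=[\mathfrak g,\mathfrak g],\dots$ its lower central series. By (2), each $L_x$ is a derivation, so it preserves each $\gamma_k$.

Following [BMD], $\mathfrak g$ is *stem* if $Z\subseteq\gamma_2$. A CPA-structure is *complete* if every $L_x$ is nilpotent, and *central* if $\mathfrak g\mathfrak g\subseteq Z$. We write $F_{r,c}$ for the free-nilpotent Lie algebra of rank $r$ and class $c$.

### Previous results

Burde and Dekimpe [BD] proved completeness for non-abelian 2-generated nilpotent Lie algebras. The main theorem of Burde, Moens and Dekimpe [BMD, Theorem 3.6] extends this to all finite-dimensional nilpotent stem Lie algebras. Its proof uses weight spaces, and it bounds the nilpotency index only by $\dim\mathfrak g$.

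In characteristic zero, [BMD] also shows that all CPA-structures on $F_{3,c}$ ($c\ge3$) and on $F_{2,c}$ ($3\le c\le10$) are central. This uses machine computation and a theorem of Remeslennikov and Stöhr [RS]. Conjecture 4.9 of [BMD] predicts the same for all $r\ge2$ and $c\ge3$.

Later, Burde and Ender [BE] described CPA-structures on classes of filiform Lie algebras and on strictly upper triangular matrices. Abdelwahab, Abdurasulov and Kaygorodov [AAK, Proposition 3] found, over $\mathbb C$, the identities
$$(xy)(zt)=(xz)(yt),\qquad [x,y](zt)=0.$$
We reprove these in Lemma 1 and build on them.

### New results

For $c\ge2$ put
$$\nu(2)=5,\qquad \nu(3)=6,\qquad \nu(c)=c+2\quad(c\ge4).$$

**Theorem A.** *Let $\mathfrak g$ be a stem Lie algebra of any dimension, with a CPA-structure.*

1. *Whether or not $\mathfrak g$ is nilpotent, for every $n\ge4$ we have*
$$L_{x_1}\cdots L_{x_n}L_yL_z=A_{x_1}\cdots A_{x_n}L_yL_z .$$
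2. *If $\mathfrak g$ is nilpotent of class $c$, then every product of $\nu(c)+1$ elements is zero, however it is parenthesized. In particular $L_{x_1}\cdots L_{x_{\nu(c)}}=0$.*

*Both statements are optimal. For every $c\ge2$, some finite-dimensional nilpotent stem Lie algebra of class $c$ has a CPA-structure with $L_x^{\nu(c)-1}\ne0$ for some $x$. The identity in part 1 fails in general for $n=3$.*

**Theorem B.** *Let $\mathfrak g$ be any finite-dimensional Lie algebra. All CPA-structures on $\mathfrak g$ are complete if and only if $\mathfrak g$ is stem and has no semidirect decomposition $\mathfrak g=\mathfrak h\ltimes\mathfrak m$ with*
$$\mathfrak m\neq0,\qquad[\mathfrak g,\mathfrak m]=\mathfrak m,\qquad[\gamma_2,\mathfrak m]=0.\tag{3}$$

A nilpotent Lie algebra has no ideal satisfying (3). So each of Theorems A and B contains the main theorem of [BMD]. That theorem fails in characteristic 2, as shown in [BMD].

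**Theorem C.** *In characteristic zero, every CPA-structure on $F_{r,c}$ with $r\ge2$ and $c\ge3$ is central. Thus [BMD, Conjecture 4.9] holds.*

A nilpotent Lie algebra with $\dim\mathfrak g/\gamma_2=2$ has *property F* if, for every generating pair $(x,y)$, all solutions $u,v,w\in\gamma_2$ of
$$[x,u]+[y,v]=0,\qquad[x,v]+[y,w]=0\tag{4}$$
are central. The open problem at the end of [BMD] proposes that this property characterizes the algebras $F_{2,c}$. One direction is true and the other is false.

**Theorem D.** *In characteristic zero, every $F_{2,c}$ has property F. So does a 13-dimensional quotient of $F_{2,5}$, which is not free-nilpotent.*

To our knowledge, Theorems A–D are new apart from the special cases above and the low-dimensional cases of property F treated in [BMD]. No proof uses machine computation.

## 2. Identities

Fix a CPA-structure on an arbitrary Lie algebra $\mathfrak g$. Products of subspaces denote linear spans. Put
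$$I_1=\mathfrak g,\quad I_{k+1}=\mathfrak gI_k,\quad I=I_2,\qquad J=J_4=II,\quad J_{k+1}=\mathfrak gJ_k,\qquad N=[I,I].$$
Define
$$T(x,y,z)=[x,yz]-x(yz),\qquad P(x,y,z,t)=(xy)(zt).$$
Equating the right sides of (1) and (2) gives $T(x,y,z)=T(y,x,z)$. Hence **$T$ is symmetric in all three arguments.**

**Lemma 1.** *The map $P$ is symmetric, and $aT(b,x,y)=-P(a,b,x,y)$. Multiplication by $\gamma_2$ annihilates $I$ and all values of $T$.*

*Proof.* By (1), $a[b,xy]=b(a(xy))-(ab)(xy)$. Substituting $[b,xy]=b(xy)+T(b,x,y)$ and using (1) again gives
$$aT(b,x,y)+(ab)(xy)=[b,a](xy).\tag{5}$$
Write $t_a=aT(b,x,y)$, and define $t_b,t_x,t_y$ likewise. Adding (5) to its version with $a,b$ exchanged gives $t_a+t_b=-2(ab)(xy)$.

Hence $t_a+t_b=t_x+t_y$, and similarly $t_a+t_x=t_b+t_y$. Adding these gives $t_a=t_y$. By symmetry all four are equal, with common value $-(ab)(xy)$. This proves the first sentence of the lemma, and (5) now gives $\gamma_2I=0$.

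Finally, for $u\in\gamma_2$ we have $uT(b,x,y)=-(ub)(xy)\in\gamma_2I=0$. ∎

By (1) and Lemma 1, the operators $L_x$ commute on $I$. Equivalently,
$$(au)v=a(uv)\qquad(u\in I,\ a,v\in\mathfrak g).\tag{6}$$
Thus $J_4\supseteq J_5\supseteq\cdots$, and $I_jI_k=J_{j+k}$ for $j,k\ge2$. For $u,v\in I$ we get $(ab)(uv)=(au)(bv)=a(b(uv))$. Therefore
$$L_{ab}=L_aL_b\ \text{ on }J,\qquad J_{k+2}=IJ_k\quad(k\ge4).\tag{7}$$

**Lemma 2.** *For $a\in\mathfrak g$ and $u,v\in I$ we have $[a,uv]=[u,av]$. Moreover,*
$$[\mathfrak g,J]\subseteq N\cap\gamma_3,\qquad N\subseteq Z,\qquad J_5\subseteq Z.$$

*Proof.* Put $X(a,x,y,z,t)=[a,P(x,y,z,t)]$. For $\tau=T(y,z,t)$, Lemma 1 and (2) give
$$0=\tau[a,x]=[\tau a,x]+[a,\tau x]=X(x,a,y,z,t)-X(a,x,y,z,t).$$
So $X$ is symmetric in all five arguments.

Let $u=xy$ and $v=zt$, and abbreviate $X=X(a,x,y,z,t)$. The symmetry of $T(a,u,v)$, together with (6), gives
$$X=[a,uv]=[u,av]=[v,au].\tag{8}$$

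Now let $\tau=T(a,x,y)$. The equality $T(\tau,z,t)=T(z,t,\tau)$ reads
$$[\tau,v]-\tau v=[z,t\tau]-z(t\tau).$$
By Lemma 1 and (6), we have $[z,t\tau]=-X$ and
$$\tau v=-(av)u=-a(uv),$$
$$z(t\tau)=-z((ta)u)=-(ta)(zu)=-(zt)(au)=-a(uv).$$
Hence $[v,\tau]=X$. Since $[a,u]=au+\tau$, equation (8) gives $[v,[a,u]]=2X$. By symmetry also $[u,[a,v]]=2X$. It follows that $X\in N\cap\gamma_3$, and that
$$[a,[u,v]]=[[a,u],v]+[u,[a,v]]=0.$$

It remains to prove $J_5\subseteq Z$. By (6), $J_5$ is spanned by values of $P$ in which one argument is a product. Given $x_1,\dots,x_6$, let $Y_{ij}$ be the value of $X$ on $x_ix_j$ and the other four elements. We must show that these values vanish. By (8),
$$Y_{56}=[x_1(x_5x_6),\,x_2(x_3x_4)]=-Y_{34}.$$
In the same way $Y_{12}=-Y_{34}$ and $Y_{12}=-Y_{56}$. Hence $2Y_{56}=0$. ∎

**Proposition 3.** *Put $D_a=A_a-L_a$. Then $D_aI_k\subseteq J_{k+1}$ for $k\ge5$. For $n\ge3$,*
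$$(A_{x_1}\cdots A_{x_n}-L_{x_1}\cdots L_{x_n})\,I_3\subseteq J_{n+3}.$$

*Proof.* Let $k\ge3$ and $u\in I_{k-1}$. Then
$$D_a(bu)=T(a,b,u)=[u,ab]-u(ab)\in N+J_{k+1}.$$
So $D_aI_k\subseteq N+J_{k+1}$. If $k\ge5$, we may take $u=zv$ with $v\in I_3$. Lemma 2 then gives $[ab,u]=[z,(ab)v]\in[\mathfrak g,J_5]=0$. This proves the first assertion.

For the second, apply the telescoping identity
$$A_{x_1}\cdots A_{x_n}-L_{x_1}\cdots L_{x_n}=\sum_{j=1}^nA_{x_1}\cdots A_{x_{j-1}}D_{x_j}L_{x_{j+1}}\cdots L_{x_n}$$
to an element of $I_3$.

- The term $j=1$ lies in $D_{x_1}I_{n+2}\subseteq J_{n+3}$.
- The term $j=2$ lies in $[\mathfrak g,N+J_5]=0$.
- The terms $j\ge3$ vanish, because $[\mathfrak g,[\mathfrak g,N+J]]=0$. ∎

## 3. Proof of Theorem A

### The identity and the upper bounds

Since $\mathfrak g$ is stem, $J_5\subseteq Z\subseteq\gamma_2$. By (7) and Lemma 1,
$$J_7=IJ_5=0.\tag{9}$$
Part 1 now follows from Proposition 3.

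Suppose $\mathfrak g$ has class $c$, so that any product of $c$ operators $A_x$ vanishes. If $c\ge3$, part 1 with $n=\max(c,4)$ gives $I_{\nu(c)+1}=0$. If $c=2$, then $[\mathfrak g,J]\subseteq\gamma_3=0$. Hence $J\subseteq Z\subseteq\gamma_2$ and $J_6=IJ=0$, and Proposition 3 with $n=3$ gives $I_6=0$. In all cases
$$I_{\nu(c)+1}=J_{\nu(c)+1}=0.$$

By induction, a product of $n$ elements with any parenthesization lies in $I_n$ or in $J_n$. Indeed, $\mathfrak gI_k=I_{k+1}$, and $I_jI_k=J_{j+k}$ for $j,k\ge2$. Also, by (7), multiplication by a product of $j$ elements maps $J_k$ into $J_{j+k}$. This proves part 2.

### Sharpness

Unlisted products and brackets are zero, up to symmetry. Basis vectors with indices out of range are zero.

**Class $c\ge4$.** Take the basis $x,u_1,\dots,u_c,v_1,\dots,v_c$ with
$$[x,u_i]=u_{i+1},\quad[x,v_i]=v_{i+1},\qquad xx=u_1,\quad xu_i=v_i,\quad xv_i=v_{i+1}.$$
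This is a variant of the structures on standard filiform algebras in [BE]. The Lie algebra has class $c$ and center $\langle u_c,v_c\rangle$, so it is stem.

Let $M$ be the span of the $u_i$ and $v_i$. All terms of (1) and (2) vanish when two arguments lie in $M$. The remaining cases reduce to $L_xA_x=L_x^2=A_xL_x$ on $M$, which holds. Finally, $L_x^{c+1}x=v_c\ne0$.

**Class 2.** Take the basis $p_1,\dots,p_5$. Put $p_ip_j=p_{i+j}$, except that $p_1p_3=p_4+p_5$. The brackets are
$$[p_1,p_2]=p_4,\qquad[p_1,p_3]=p_5.$$
Here $Z=\gamma_2=\langle p_4,p_5\rangle$ and $L_{p_1}^4p_1=p_5$.

**Class 3.** Take the basis $p_1,\dots,p_6,q$. Put $p_ip_j=p_{i+j}$, except that $p_1p_3=p_4+p_5$, and put $p_1q=p_5$. The brackets are
$$[p_1,p_2]=q,\quad[p_1,p_3]=[p_1,q]=p_5,\quad[p_1,p_4]=[p_2,p_3]=\tfrac12p_6,\quad[p_2,q]=p_6.$$
Bracketing with $p_1$ and $p_2$ shows that $Z=\gamma_3=\langle p_5,p_6\rangle$. Also $L_{p_1}^5p_1=p_6$. Since $A_{p_1}^3=0$, part 1 fails here for $n=3$.

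To verify the axioms in the last two examples, give $p_i$ weight $i$ and $q$ weight 3. A product or bracket of two basis vectors involves only vectors whose weight is at least the sum of their weights. So only triples of total weight at most 5, respectively 6, need checking.

For the Jacobi identity, this leaves $(p_1,p_2,p_3)$ and $(p_1,p_2,q)$ in class 3, where every term is zero. Axioms (1) and (2) say that the three expressions
$$z[x,y],\qquad x(yz)-y(xz),\qquad[zx,y]+[x,zy]$$
agree. All three are skew in $x,y$. The table lists every remaining triple and the common value of the three expressions.

| $(x,y)$ | $z$ | class 2 | class 3 |
|---|---|---|---|
| $(p_1,p_2)$ | $p_1$ | $p_5$ | $p_5$ |
| $(p_1,p_2)$ | $p_2$ | $0$ | $0$ |
| $(p_1,p_3)$ | $p_1$ | $0$ | $p_6$ |
| $(p_1,q)$ | $p_1$ | – | $p_6$ |
| $(p_1,p_2)$ | $p_3$ or $q$ | – | $0$ |
| $(p_1,p_3)$, $(p_1,q)$ | $p_2$ | – | $0$ |
| $(p_1,p_4)$, $(p_2,p_3)$, $(p_2,q)$ | $p_1$ | – | $0$ |

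This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

**The conditions are necessary.** Suppose $z\in Z\setminus\gamma_2$. Choose a linear form $f$ with $f(\gamma_2)=0$ and $f(z)=1$. As in [BMD], $xy=f(x)f(y)z$ is a CPA-structure. It is not complete, since $zz=z$.

Next suppose $\mathfrak g=\mathfrak h\ltimes\mathfrak m$ satisfies (3). Then $\mathfrak m\subseteq\gamma_2$, so $\mathfrak m$ is abelian. The operators $A_x$ commute on $\mathfrak m$. The projection $\pi$ onto $\mathfrak m$ along $\mathfrak h$ satisfies
$$\pi[x,y]=A_x\pi y-A_y\pi x.\tag{10}$$
Define $xy=A_x\pi y+A_y\pi x$. This product takes values in $\mathfrak m$, and $L_x=A_x$ on $\mathfrak m$. Both sides of (1) and both sides of (2) equal $A_z(A_x\pi y-A_y\pi x)$, so this is a CPA-structure.

If it were complete, the $A_x|_{\mathfrak m}$ would be commuting nilpotent operators. This contradicts $[\mathfrak g,\mathfrak m]=\mathfrak m\ne0$.

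**The conditions are sufficient.** Let $\mathfrak g$ be stem, with a CPA-structure that is not complete. We construct a decomposition satisfying (3).

The descending chain $I_k$ stabilizes at some $\mathfrak m=I_n\neq0$, where we take $n\ge6$. By Proposition 3 and (9), $A_x=L_x$ on $\mathfrak m$. Hence
$$[\mathfrak g,\mathfrak m]=\mathfrak g\mathfrak m=\mathfrak m,\qquad[\gamma_2,\mathfrak m]=\gamma_2\mathfrak m\subseteq\gamma_2I=0.$$
It remains to find a complementary subalgebra.

Let $R$ be the commutative unital algebra generated by the operators $L_x|_I$, and let $\mathfrak a$ be the ideal they generate. Then $\mathfrak a^{n-1}I=\mathfrak m$ and $\mathfrak a^n\mathfrak m=\mathfrak m$. By Nakayama's lemma, some $\theta\in\mathfrak a^n$ acts as the identity on $\mathfrak m$. Write $\theta=\sum_i\theta_iL_{b_i}|_I$ with $\theta_i\in\mathfrak a^{n-1}$, and define
$$\pi:\mathfrak g\to\mathfrak m,\qquad\pi x=\sum_i\theta_i(b_ix).$$
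This is a projection onto $\mathfrak m$. By (1) and the commutativity of $R$,
$$\pi[x,y]=\sum_i\theta_i\bigl(x(yb_i)-y(xb_i)\bigr)=L_x\pi y-L_y\pi x.$$
Thus $\mathfrak h=\ker\pi$ is a subalgebra complementary to $\mathfrak m$. ∎

## 5. Proof of Theorem C

In Sections 5 and 6, $K$ has characteristic zero. Let $\dim V=r\ge2$, and let $\mathfrak L=\bigoplus_d\mathfrak L_d$ be the free Lie algebra on $V$, viewed inside the tensor algebra. Then $F_{r,c}=\mathfrak L_1\oplus\dots\oplus\mathfrak L_c$.

**Lemma 4.** *Let $d\ge2$.*

(a) *If $x,y\in V$ are linearly independent and $u,v,w\in\mathfrak L_d$ satisfy (4) in $\mathfrak L$, then $u=v=w=0$.*

(b) *If a symmetric bilinear map $B:V\times V\to\mathfrak L_d$ satisfies $[x,B(y,z)]=[y,B(x,z)]$ for all $x,y,z\in V$, then $B=0$.*

*Proof.* (a) The first equation in (4) says $x\otimes u+y\otimes v=u\otimes x+v\otimes y$. In other words, $x\otimes u+y\otimes v$ is fixed by the cyclic shift of its $d+1$ tensor factors. The second equation says the same of $x\otimes v+y\otimes w$. Hence
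$$\Theta=x\otimes x\otimes u+(x\otimes y+y\otimes x)\otimes v+y\otimes y\otimes w$$
is fixed by the cycle $(2\ 3\ \cdots\ d+2)$. It is visibly fixed by $(1\ 2)$. These two permutations generate $S_{d+2}$, so $\Theta$ is a symmetric tensor.

Contracting the first two factors shows that $u,v,w$ are symmetric tensors. In characteristic zero, symmetric tensors inject into the symmetric algebra of $V$. Lie elements of degree at least 2 map to zero there, so $u=v=w=0$.

(b) For independent $x,y$, apply (a) to $(u,v,w)=(B(y,y),-B(x,y),B(x,x))$. This gives $B(x,x)=0$ for all $x$. ∎

We need two more identities, valid for every CPA-structure. Write $a^2=aa$. By (1) and $\gamma_2I=0$,
$$a[a,u]=a(au)\qquad(u\in\gamma_2).\tag{11}$$
For $u=[a,b]$, (1) gives $au=a(ab)-ba^2$. Since $ua^2=0$, the symmetry of $T$ gives
$$[u,a^2]=T(a,a,u)=D_a(au)=T(a,a,ab)-T(a,b,a^2)=2[ab,a^2].$$
Therefore
$$[a^2,\,2ab-[a,b]]=0.\tag{12}$$

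Fix a CPA-structure on $F_{r,c}$ with $c\ge3$. It induces one on $F_{r,3}=F_{r,c}/\gamma_4$. In Steps 1 and 2 we may therefore assume $\mathfrak g=F_{r,3}$.

**Step 1: $I\subseteq\gamma_2$.** Suppose not. By polarization, $e=a^2\notin\gamma_2$ for some $a$. Then $e$ belongs to a free generating set, so its centralizer is $Ke+\gamma_3$.

By (12), the derivation $\delta=2L_a-A_a$ has image in $Ke+\gamma_3$. It satisfies $\delta a=2e$, and
$$\delta\gamma_2\subseteq\gamma_2\cap(Ke+\gamma_3)=\gamma_3.$$
Since $r\ge2$, there is $b\notin\gamma_2$ with $\delta b\in\gamma_3$. Then $2[e,b]=\delta[a,b]\in\gamma_3$, which forces $e\in Kb+\gamma_2$. Hence $\delta e\in\gamma_3$. Since $\delta a\notin\gamma_3$, the elements $a,e$ are independent modulo $\gamma_2$.

Put $u=[a,e]$. Then $\delta u=0$, that is, $au=\frac12[a,u]$. By (11), $a[a,u]=\frac12a[a,u]$, so $a[a,u]=0$. On the other hand,
$$2a[a,u]=(\delta+A_a)[a,u]=2[e,[a,e]].$$
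This is nonzero, because $a,e$ belong to a free generating set. We have a contradiction.

**Step 2: $I\subseteq\gamma_3$.** For any symmetric bilinear $B:V\times V\to\mathfrak L_2=\Lambda^2V$, define $S_B\in\operatorname{End}(\mathfrak L_3)$ by
$$S_B[z,[x,y]]=[x,B(y,z)]-[y,B(x,z)].$$
This is well defined. Indeed, $\mathfrak L_3$ is $V\otimes\Lambda^2V$ modulo the Jacobi relations, and the right side is skew in $x,y$ with zero cyclic sum.

The map $B\mapsto\operatorname{tr}S_B$ is a $GL(V)$-invariant linear form on $\operatorname{Hom}(S^2V,\Lambda^2V)$. Such a form corresponds to an equivariant map $\Lambda^2V\to S^2V$. These modules are irreducible and not isomorphic, so $\operatorname{tr}S_B=0$ for every $B$.

Now let $B(x,y)$ be the degree-2 component of $xy$, and write $S=S_B$. By Step 1 and (2), $\mathfrak g\gamma_2\subseteq\gamma_3$ and $\mathfrak g\gamma_3=0$. Axiom (2) says that $S[z,u]=zu$ for $z\in V$ and $u\in\mathfrak L_2$. Using this and (1),
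$$S^2[z,[x,y]]=xB(y,z)-yB(x,z)=x(yz)-y(xz)=z[x,y]=S[z,[x,y]].$$
So $S$ is an idempotent of trace zero, and hence $S=0$. Lemma 4(b) gives $B=0$. Together with $\mathfrak g\gamma_2\subseteq\gamma_3$, this shows $I\subseteq\gamma_3$.

**Step 3: induction.** Return to $\mathfrak g=F_{r,c}$, and suppose $I\subseteq\gamma_d$ with $3\le d<c$. By (2), $\mathfrak g\gamma_k\subseteq\gamma_{k+d-1}$. In particular,
$$\mathfrak g\gamma_2\subseteq\gamma_{d+1},\qquad I_3\subseteq\gamma_{2d-1}\subseteq\gamma_{d+2}.$$
For $x,y\in V$, let $B(x,y)$ be the degree-$d$ component of $xy$. For $x,y,z\in V$, the component of $T(x,y,z)$ in degree $d+1\le c$ is $[x,B(y,z)]$. Since $T$ is symmetric, Lemma 4(b) gives $B=0$. Hence $I\subseteq\gamma_{d+1}$.

By induction, $I\subseteq\gamma_c=Z$. ∎

By (2), a central structure satisfies $\mathfrak g\gamma_2=0$. So for $r\ge2$ and $c\ge3$, the CPA-structures on $F_{r,c}$ are exactly the symmetric bilinear maps $\mathfrak g/\gamma_2\times\mathfrak g/\gamma_2\to\gamma_c$.

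## 6. Proof of Theorem D

Any generating pair $(x,y)$ of $F_{2,c}$ is a free generating pair, and we use the grading it defines. By Lemma 4(a), the components of a solution of (4) vanish in all degrees $2\le d<c$. So $F_{2,c}$ has property F.

In $F_{2,5}$, the subspace $[\gamma_2,\gamma_2]$ is central and 2-dimensional. Choose any line $\ell$ in it, and put $\mathfrak q=F_{2,5}/\ell$. Then $\dim\mathfrak q=13$. The algebras $F_{2,c}$ have dimensions $2,3,5,8,14,\dots$, so $\mathfrak q$ is not one of them.

Take a generating pair of $\mathfrak q$ and a solution of (4) in $[\mathfrak q,\mathfrak q]$. Lift them to a generating pair $(x,y)$ of $F_{2,5}$ and to elements $u,v,w\in\gamma_2$. Grade $F_{2,5}$ by $(x,y)$. Both left sides of (4) lie in $\ell\subseteq\mathfrak L_5$.

By Lemma 4(a), the components of $u,v,w$ in degrees 2 and 3 vanish. The components in degree 5 are central. So we may assume $u,v,w\in\mathfrak L_4$, and it suffices to show that they are zero.

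Put $\omega=[x,y]$. A Hall basis gives the following bases:

- $A_x^2\omega,\ A_xA_y\omega=A_yA_x\omega,\ A_y^2\omega$ for $\mathfrak L_4$;
- $[\omega,A_x\omega],\ [\omega,A_y\omega]$ for $[\gamma_2,\gamma_2]$;
- the classes of $A_x^iA_y^{3-i}\omega$, $0\le i\le3$, for $\mathfrak L_5/[\gamma_2,\gamma_2]$.

Identify $\mathfrak L_4$ with the quadratic forms in variables $\xi,\eta$, and $\mathfrak L_5/[\gamma_2,\gamma_2]$ with the cubic forms. Then $A_x$ and $A_y$ become multiplication by $\xi$ and $\eta$. Modulo $[\gamma_2,\gamma_2]$, the equations read $\xi u+\eta v=0=\xi v+\eta w$. Hence $(u,v,w)=\lambda(\eta^2,-\xi\eta,\xi^2)$ for some $\lambda\in K$. In $F_{2,5}$ this gives
$$[x,u]+[y,v]=\lambda[A_x,A_y]A_y\omega=\lambda[\omega,A_y\omega],$$
$$[x,v]+[y,w]=-\lambda[A_x,A_y]A_x\omega=-\lambda[\omega,A_x\omega].$$
If $\lambda\ne0$, these two vectors are independent, so they cannot both lie in the line $\ell$. Thus $\lambda=0$, and $\mathfrak q$ has property F. ∎
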